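\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\QQ}{{\rm Q}}
\newcommand{\RR}{{\rm R}}
\newcommand{\CC}{{\cal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\subsec}[2]{\medskip\noindent{\bf #1}. {\it #2.}\par\medskip}

\title{A short proof of the equidistribution theorem\\
for meromorphic transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_n$ be meromorphic transforms from a compact K\"ahler manifold $X$ to
compact K\"ahler manifolds $X_n$. Dinh and Sibony gave conditions under which
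the normalized fibers of $F_n$ are almost surely equidistributed. We prove their
theorem by treating one test form at a time. Its direct image is a difference of
two quasi-p.s.h.\ functions, and the hypotheses say that such functions are
almost surely negligible. No majorant common to all test forms is needed, and in
one of the two cases a hypothesis disappears.

The same decomposition gives their theorem on pluripolar exceptional sets. It
also gives the equilibrium measure of a correspondence of large topological
degree, with exponential mixing in the case of a map.
\end{abstract}

\section{Introduction}

The zero set of a holomorphic section and the set of preimages of a point under
an iterated map are both fibers of a multivalued map with an analytic graph.
Dinh and Sibony \cite{DS} called such maps meromorphic transforms, and brought
several equidistribution questions under the following one.

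\medskip
{\it Given meromorphic transforms $F_n:X\to X_n$ between compact K\"ahler
manifolds, how much does the fiber $F_n^{-1}(x_n)$ depend on the point $x_n$ when
$n$ is large?}

\medskip
The answer involves two intermediate degrees of $F_n$: the mass $d_n$ of a
generic fiber, and the degree $\delta_n$ of the next lower order (see Section 3).
Throughout, we write
$$\eps_n:=\delta_n/d_n .$$
The question takes two forms.

\medskip\noindent
{\bf Equidistribution problem.} Show that, if $\eps_n$ is small enough, the
current $d_n^{-1}[F_n^{-1}(x_n)]$ is close to its average for most $x_n$.

\medskip\noindent
{\bf Convergence problem.} When $F_n$ is the $n$-th iterate of a correspondence,
show that these averages have a limit.

\medskip
The first problem was studied by Russakovskii--Sodin \cite{RSo} and
Russakovskii--Shiffman \cite{RSh} for rational maps of projective spaces, and by
Shiffman--Zelditch \cite{SZ} for zeros of random sections. The main theorem of
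\cite{DS}, Th\'eor\`eme 4.1, solves it for arbitrary targets $X_n$ and for
possibly singular measures on them. Our purpose is to give a simpler proof of
that result, which is Theorem \ref{main} below. We also prove the two
statements that are singled out in the introduction of \cite{DS}, as
Th\'eor\`emes 1.2 and 1.3. The first concerns a fixed target.

\begin{theorem}[Dinh--Sibony]\label{fixed}
Let $F_n:X\to X'$ be meromorphic transforms of codimension $l$. Let ${\cal E}$ be
the set of $y\in X'$ for which
$$d_n^{-1}\big([F_n^{-1}(y)]-F_n^*(\omega'^{k'})\big)$$
fails to be defined for some $n$, or fails to tend weakly to $0$.
\begin{enumerate}
\item[{\rm(1)}] If $\sum\eps_n<\infty$, then ${\cal E}$ is pluripolar.
\item[{\rm(2)}] If $\sum e^{-t/\eps_n}<\infty$ for every $t>0$, then ${\cal E}$
is negligible for every moderate measure, and in particular for Lebesgue measure.
\end{enumerate}
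\end{theorem}

The second answers the convergence problem. For a correspondence $f$ of $X$ with
topological degree $d_t$, take $F_n=f^n$. Then
$$d_n=d_t^n,\qquad \delta_n=\int_X(f^n)^*(\omega^{k-1})\wedge\omega ,$$
and the dynamical degree of order $k-1$ is $d_{k-1}(f):=\limsup\delta_n^{1/n}$.

\begin{theorem}[Dinh--Sibony]\label{dyn}
Assume that $d_{k-1}(f)<d_t$. There are a constant $C$ and a probability measure
$\mu$ such that $f^*\mu=d_t\mu$ and every q.p.s.h.\ function is $\mu$-integrable.
Moreover, the following holds for every $n$ and every q.p.s.h.\ function $\psi$
with $\ddc\psi\geq-\omega$.
\begin{enumerate}
\item[{\rm(1)}] If $h\geq0$ and $\int h\,\omega^k=1$, then
$$\big|\pair{d_t^{-n}(f^n)^*(h\omega^k)-\mu}{\psi}\big|\leq C\eps_n\|h\|_{L^2}.$$
\item[{\rm(2)}] If $f$ is a meromorphic map and $g\in L^\infty(\mu)$, then
$$\big|\pair{\mu}{\psi\,(g\circ f^n)}-\pair{\mu}{\psi}\pair{\mu}{g}\big|
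\leq C\eps_n\|g\|_{L^\infty(\mu)}.$$
\end{enumerate}
\end{theorem}

Here $\eps_n={\rm O}\big((d_{k-1}(f)+\eta)^nd_t^{-n}\big)$ for every $\eta>0$. A
function of class $\CC^2$, divided by a fixed multiple of its norm, is one of the
allowed functions $\psi$. So (2) is exponential mixing. By (1), the measures
$d_t^{-n}(f^n)^*(h_n\omega^k)$ converge to $\mu$, weakly and on every q.p.s.h.\
function, as soon as $\eps_n\|h_n\|_{L^2}\to0$. The convergence is uniform over
$\|h_n\|_{L^2}\leq\lambda^n$ for any $\lambda<d_t/d_{k-1}(f)$.

\medskip
Let us compare our argument with the earlier ones. The proof of the main theorem
in \cite{DS} starts by writing the direct image $(F_n)_*\psi$ of a test form as a
difference of two q.p.s.h.\ functions. Its central part, Lemme 4.2, then builds a
pointwise majorant valid for all $\psi$ at once, and bounds the measure of the set
where this majorant is large. Dinh, Ma and Marinescu \cite[\S3]{DMM} obtain the
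majorant more directly when the target is a product of projective spaces. Their
argument adapts to the general case, and it is the shortest that we know.

We stop at the decomposition, which is the first step of both proofs and which we
use in the form found in \cite{DMM}. For one fixed $\psi$, it reduces the theorem
to a direct application of the Borel--Cantelli lemma. Uniformity in $\psi$ then
comes from the fact that all normalized fibers have mass $1$. Shiffman and
Zelditch \cite{SZ} use bounded mass in this way for zeros of sections. The known
proof was already short, and what we remove from it is the majorant. This also
removes one hypothesis, since in case (1) of the theorem the condition
$\RR_{1,n}\eps_n\to0$ of \cite{DS} was needed only to control the majorant.

More is saved in Theorem \ref{dyn}. The construction in \cite{DS} rests on the
action of $f_*$ on differences of q.p.s.h.\ functions, through compactness
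theorems for direct and inverse images (Propositions 2.6 and 2.7) and a recursion
of normalizing constants. The construction in \cite{DS2}, for maps, uses a Sobolev
space and a regularization of currents. Guedj's elementary construction
\cite{G}, for rational maps of projective manifolds, does not give the estimates
(1) and (2). We use no function space and no recursion. The decomposition, applied
to $f^n$, gives one inequality, (\ref{key}), from which the whole theorem follows.
Related inequalities, deduced there from the properties of the d.s.h.\ norm,
appear in \cite[\S6]{DS2} and \cite{dT}. From Guedj we borrow the choice of the
initial measure.

\medskip
Section 2 fixes the definitions, and Section 3 proves the decomposition. The main
theorem and Theorem \ref{fixed} are proved in Section 4, and Theorem \ref{dyn} in
Section 5. An appendix proves two standard facts on pluripolar sets. No result of
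\cite{DS} is assumed. Statement numbers in \cite{DS} refer to the arXiv version of
June 2003.

\medskip
All along, $(X,\omega)$, $(X',\omega')$ and $(X_n,\omega_n)$ are connected compact
K\"ahler manifolds of positive dimensions $k$, $k'$ and $k_n$, and of volume $1$.
The last condition is harmless for $X$, because rescaling $\omega$ multiplies all
the $\eps_n$ by one constant. Test forms are real.

\section{Preliminaries}

This section recalls the constants that enter the main theorem, and the classical
facts that we use.

\subsec{2.1}{Q.p.s.h.\ functions}

A function is {\it quasi-plurisubharmonic (q.p.s.h.)} if it is locally the sum of
a smooth function and a p.s.h.\ function not identically $-\infty$. An integrable
function whose $\ddc$ is bounded below by a smooth form is equal almost everywhere
to a q.p.s.h.\ function. Two q.p.s.h.\ functions that agree almost everywhere on
an open set agree at every point of it. See \cite[Ch.~I]{De} for these facts.

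A subset of $X$ is {\it pluripolar} if some q.p.s.h.\ function on $X$ equals
$-\infty$ on it. Proper analytic subsets are pluripolar, and so are countable
unions of pluripolar sets (Proposition \ref{polar}).

The mass of a positive closed $(1,1)$-current $S$ is
$\|S\|:=\pair{S}{\omega^{k-1}}$. Let $r=r(X,\omega)$ be the infimum of the numbers
$s$ such that the class of every such $S$ of mass $1$ contains a smooth form
$\alpha$ with $-s\omega\leq\alpha\leq s\omega$. This infimum is finite. Indeed, the
coordinates of the harmonic representative of $S$ are obtained by testing $S$ on
finitely many fixed smooth forms, so they are bounded by a multiple of $\|S\|$.
Also $r\geq1$, since $\int\alpha\wedge\omega^{k-1}=1$. By the $\ddc$-lemma, every
positive closed $(1,1)$-current can therefore be written as
\begin{equation}\label{pot}
S=\alpha+\ddc\varphi,\qquad \alpha\mbox{ smooth},\quad
\alpha\leq2r\|S\|\,\omega,\quad\varphi\mbox{ q.p.s.h.}
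\end{equation}
The factor $2$ spares us from asking whether the infimum is attained. Put
$$\QQ(X):=\{v\mbox{ q.p.s.h.},\ \ddc v\geq-r\omega\},\qquad
\QQ_0(X):=\{v\in\QQ(X),\ \max v=0\}.$$

\subsec{2.2}{PLB measures and moderate measures}

A probability measure $\sigma$ on $X$ is {\it PLB} if it integrates every
q.p.s.h.\ function. It then gives no mass to pluripolar sets. Following \cite{DS},
define
$$\RR_1(\sigma):=\sup_v\,\max_Xv,\qquad
\RR_2(\sigma):=\sup_v\|v\|_{L^1(\sigma)},\qquad
\Delta(\sigma,t):=\sup_v\,\sigma(v<-t),$$
where $v$ runs over the functions in $\QQ(X)$ with $\pair{\sigma}{v}=0$.
Equivalently,
$$\RR_1(\sigma)=\sup\big\{\|v\|_{L^1(\sigma)},\ v\in\QQ_0(X)\big\}.$$
This last formula makes sense for any probability measure $\sigma$, and $\sigma$
is PLB when it gives a finite value.

A positive measure $\sigma$ is {\it moderate} if there are $a,c>0$ such that
$\int e^{-av}d\sigma\leq c$ for all $v\in\QQ_0(X)$. Such a measure gives no mass
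to pluripolar sets. A classical estimate of H\"ormander \cite[\S4.4]{Ho}, in the
global form of Tian \cite{Ti} (see \cite[Ch.~8]{GZ}), states that $\omega^k$ is
moderate. In particular, $\QQ_0(X)$ is bounded in $L^2$ by a constant $A$. By the
Cauchy--Schwarz inequality, every probability density $h$ satisfies
\begin{equation}\label{L2}
\RR_1(h\omega^k)\leq A\|h\|_{L^2}.
\end{equation}
The proof of the main theorem does not use this paragraph.

\section{Meromorphic transforms}

We define the fibers and the degrees of a transform, and then prove the one lemma
on which the paper rests.

\subsec{3.1}{Definitions}

Let $0\leq l<k$. A {\it meromorphic transform} $F:X\to X'$ of {\it codimension}
$l$ is given by its graph. This is a finite sum of irreducible analytic subsets of
$X\times X'$ of dimension $k'+l$, each of which projects onto $X$ and onto $X'$.
As in \cite{DS}, we work on the disjoint union $Z$ of desingularizations of these
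components. It comes with holomorphic maps $p:Z\to X$ and $q:Z\to X'$, which are
surjective on each component.

The critical values of $q$ form a proper analytic subset $E$ of $X'$, by the
theorems of Remmert and Sard. Over $X'\setminus E$, the map $q$ is a proper
submersion. For $y\notin E$, and for a continuous $(l,l)$-form $\psi$ on $X$, put
$$[F^{-1}(y)]:=p_*[q^{-1}(y)],\qquad
F_*\psi(y):=\pair{[F^{-1}(y)]}{\psi}=\int_{q^{-1}(y)}p^*\psi .$$
The current $[F^{-1}(y)]$ is the pull-back by $F$ of the Dirac mass at $y$. The
exact choice of the analytic set $E$ has no effect on our statements, since it is
pluripolar. The function $F_*\psi$ is continuous off $E$, and smooth there if
$\psi$ is smooth. As $q^{-1}(E)$ has zero volume, Fubini's theorem shows that
$F_*\psi$ represents the current $q_*p^*\psi$. If $\sigma$ is a probability
measure with $\sigma(E)=0$, the average of the fibers is the current $F^*\sigma$
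given by
$$\pair{F^*\sigma}{\psi}:=\pair{\sigma}{F_*\psi}.$$

The {\it intermediate degrees} of orders $k'$ and $k'-1$ are
$$d:=\int_Zp^*\omega^l\wedge q^*\omega'^{k'},\qquad
\delta:=\int_Zp^*\omega^{l+1}\wedge q^*\omega'^{k'-1}.$$
Both are positive, because at a generic point $p$ and $q$ are submersions and
$(p,q)$ is an immersion. The function $F_*(\omega^l)$ is a closed current of
degree $0$, so it is the constant $d$. In other words, each fiber $[F^{-1}(y)]$
has mass $d$. Hence, for a constant $c_X$ depending only on $(X,\omega)$,
\begin{equation}\label{mass}
|F_*\psi|\leq c_X\,d\,\|\psi\|_{\CC^0}\quad\mbox{on }X'\setminus E.
\end{equation}

\subsec{3.2}{Direct image of a test form}

Call a smooth $(l,l)$-form $\psi$ {\it admissible} if $\ddc\psi+\omega^{l+1}$ is
non-negative on every complex tangent $(l+1)$-plane. By compactness, every smooth
form is a positive multiple of an admissible one.

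When $l=0$, we also call admissible any q.p.s.h.\ function $\psi$ with
$\ddc\psi\geq-\omega$. Then $\psi\circ p$ is q.p.s.h.\ on $Z$, because $p$ is
surjective on each component. The function
$F_*\psi(y):=\sum_{q(z)=y}\psi(p(z))$ is thus integrable, and it represents
$q_*p^*\psi$. Near each point outside $E$, it is a finite sum of q.p.s.h.\
functions.

\begin{lemma}\label{dec}
If $\psi$ is admissible, there are $v,w\in\QQ(X')$ such that
$$F_*\psi=2\delta\,(v-w)\quad\mbox{outside a pluripolar set.}$$
\end{lemma}

\begin{proof}
The $(1,1)$-current $S:=q_*p^*\omega^{l+1}$ is positive and closed, of mass
$\delta$. The operator $q_*p^*$ commutes with $\ddc$ and preserves positivity, so
$\ddc F_*\psi\geq-S$. Write $S=\alpha+\ddc\varphi$ as in (\ref{pot}), on $X'$. Then
the $\ddc$ of each of the functions
$$w:=\frac{\varphi}{2\delta}\qquad\mbox{and}\qquad\frac{\varphi+F_*\psi}{2\delta}$$
is at least $-\alpha/(2\delta)\geq-r(X',\omega')\,\omega'$. So $w\in\QQ(X')$, and
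the second function is equal almost everywhere to some $v\in\QQ(X')$. Being
q.p.s.h.\ on $X'\setminus E$, it is equal to $v$ at every point of that set. The
identity follows outside $E\cup\{v+w=-\infty\}$.
\end{proof}

\section{Distribution of the fibers}

We now solve the equidistribution problem. Let $F_n:X\to X_n$ be meromorphic
transforms of the same codimension $l$, with degrees $d_n$ and $\delta_n$. Let
$\sigma_n$ be a PLB probability measure on $X_n$, and let $\sigma$ be the product
of the $\sigma_n$ on $\prod_{n\geq1}X_n$. Write $\RR_{i,n}:=\RR_i(\sigma_n)$ and
$\Delta_n(t):=\Delta(\sigma_n,t)$, and put
$$D_n(x_n,\psi):=d_n^{-1}\pair{[F_n^{-1}(x_n)]-F_n^*\sigma_n}{\psi}.$$

\begin{theorem}\label{main}
Assume one of the following:
\begin{enumerate}
\item[{\rm(1)}] $\sum\RR_{2,n}\,\eps_n<\infty$;
\item[{\rm(2)}] $\RR_{1,n}\,\eps_n\to0$, and $\sum\Delta_n(t/\eps_n)<\infty$ for
every $t>0$.
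\end{enumerate}
Then, for $\sigma$-almost every sequence $(x_n)$, we have $D_n(x_n,\psi)\to0$
uniformly on every compact set of continuous $(l,l)$-forms $\psi$. In particular,
the convergence is uniform on sets that are bounded in $\CC^2$ norm.
\end{theorem}

This contains \cite[Th\'eor\`eme 4.1]{DS}, where $\RR_{1,n}\eps_n\to0$ is assumed
in both cases.

\begin{proof}
By (\ref{mass}), the linear forms $D_n(x_n,\cdot)$ have norm at most $2c_X$ on
$\CC^0$. If they tend to $0$ on a family with dense span, they therefore tend to
$0$ uniformly on compact sets. By Ascoli's theorem, this covers the bounded
subsets of $\CC^2$. There is a countable family of smooth admissible forms with
dense span. So it suffices to prove that $D_n(x_n,\psi)\to0$ almost surely for one
fixed admissible form $\psi$.

Apply Lemma \ref{dec} to $F_n$, and subtract the means with respect to $\sigma_n$.
This gives $v_n,w_n\in\QQ(X_n)$ with $\pair{\sigma_n}{v_n}=\pair{\sigma_n}{w_n}=0$
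and
\begin{equation}\label{diff}
D_n(x_n,\psi)=2\eps_nv_n(x_n)-2\eps_nw_n(x_n)
\end{equation}
for $x_n$ outside a pluripolar set, hence $\sigma_n$-almost everywhere. We show
that $\eps_nv_n(x_n)\to0$ almost surely. The same argument applies to $w_n$.

In case (1), the integral of $\sum\eps_n|v_n(x_n)|$ is at most
$\sum\RR_{2,n}\eps_n$. So this series converges almost surely, and its terms tend
to $0$.

In case (2), we have $\eps_nv_n\leq\RR_{1,n}\eps_n\to0$. We also have
$\sigma_n(\eps_nv_n<-t)\leq\Delta_n(t/\eps_n)$. The Borel--Cantelli lemma, with
$t=1,\frac12,\frac13,\ldots$, gives $\liminf\eps_nv_n(x_n)\geq0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $X_n=X'$, $\sigma_n=\omega'^{k'}$ and $x_n=y$. Pluripolar sets, like null
sets, are stable under countable unions. As above, we may thus fix one admissible
form $\psi$. By (\ref{diff}), it suffices to show that $\eps_nv_n\to0$ outside a
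set of the required kind.

In both cases $\eps_n\to0$, and $0\leq\max v_n\leq\RR_1(\omega'^{k'})<\infty$ by
(\ref{L2}). We may therefore replace $v_n$ by $v_n-\max v_n$, and assume that
$v_n\in\QQ_0(X')$.

(1) The function $\sum\eps_nv_n$ is q.p.s.h., by Proposition \ref{polar}(a).
Wherever it is finite, the terms of the series tend to $0$.

(2) If $\nu$ is moderate, with constants $a$ and $c$, then
$\nu(\eps_nv_n<-t)\leq ce^{-at/\eps_n}$. This is summable for every $t>0$. Since
$v_n\leq0$, the Borel--Cantelli lemma gives $\eps_nv_n\to0$ almost everywhere for
$\nu$.
\end{proof}

\begin{remark}
The proof is quantitative for each test form. If $\psi$ is smooth and admissible
and $t\geq\RR_{1,n}$, then (\ref{diff}) gives
$$\sigma_n\big(|D_n(\cdot,\psi)|>4\eps_nt\big)\leq2\Delta_n(t).$$
For a fixed $n$, we do not bound the measure of the union of these sets over all
$\psi$. Such a bound is not part of the theorems above, and it is what the
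majorant of \cite{DS,DMM} provides in addition.
\end{remark}

\section{Equilibrium measures of correspondences}

In this section we prove Theorem \ref{dyn}. A {\it correspondence} $f$ of $X$ is a
meromorphic transform $X\to X$ of codimension $0$. Its degree $d$ is the
topological degree $d_t$. It is a {\it meromorphic map} when $p$ is generically
injective.

If $Y$ is a proper analytic subset of $X$, so is $q(p^{-1}(Y))$, for reasons of
dimension. Hence $\Lambda:=d_t^{-1}f_*$ acts on functions defined outside a proper
analytic set. Dually, $L:=d_t^{-1}f^*$ acts on probability measures that charge no
such set. The iterate $f^n$ is defined by composing generic fibers, counted with
multiplicity. So $\Lambda^n=d_t^{-n}(f^n)_*$ outside a proper analytic set, and
$L^n=d_t^{-n}(f^n)^*$. We let $f^0$ be the identity. The hypothesis
$d_{k-1}(f)<d_t$ implies that $\sum\eps_n<\infty$.

\begin{proof}[Proof of Theorem \ref{dyn}]
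Let $\psi$ be an admissible function, and let $\nu,\nu'$ be probability measures
for which $\RR_1$ is finite. By Lemma \ref{dec}, outside a pluripolar set,
$\Lambda^n\psi$ is the sum of a constant and of $2\eps_n(v-w)$, with
$v,w\in\QQ_0(X)$. The norm of $v-w$ is at most $2\RR_1(\nu)$ in $L^1(\nu)$, and at
most $2\RR_1(\nu')$ in $L^1(\nu')$. Since
$\pair{L^n\nu'}{\psi}=\pair{\nu'}{\Lambda^n\psi}$, we get
\begin{equation}\label{key}
\big\|\Lambda^n\psi-\pair{L^n\nu'}{\psi}\big\|_{L^1(\nu)}
\leq4\eps_n\big(\RR_1(\nu)+\RR_1(\nu')\big).
\end{equation}
The left-hand side is at least $|\pair{L^n\nu-L^n\nu'}{\psi}|$. We apply
(\ref{key}) three times.

\medskip
{\it Construction of $\mu$.} Over a small ball around a generic point, $f^{-1}$
consists of $d_t$ branches, each biholomorphic onto its image. As in \cite{G}, take
a smooth probability measure $\nu_0$ supported in this ball. Then $L\nu_0$ is
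smooth too, and $\RR_1$ is finite for both measures by (\ref{L2}). Put
$\nu_n:=L^n\nu_0$. Taking $\nu=L\nu_0$ and $\nu'=\nu_0$ in (\ref{key}) gives
$$|\pair{\nu_{n+1}-\nu_n}{\psi}|\leq C_0\,\eps_n$$
for all admissible $\psi$, with $C_0$ independent of $n$ and $\psi$. So $\nu_n$
converges weakly to a probability measure $\mu$. If $v\in\QQ_0(X)$, then $v/r$ is
admissible, and upper semicontinuity gives
$$\pair{\mu}{v}\geq\lim\pair{\nu_n}{v}\geq-\RR_1(\nu_0)-rC_0\sum_{n\geq0}\eps_n .$$
Thus $\RR_1(\mu)<\infty$. In particular, $\mu$ is PLB and $\mu(E)=0$.

If $\chi$ is continuous, then $\Lambda\chi$ is bounded, and continuous outside the
closed $\mu$-null set $E$. Therefore
$$\pair{L\mu}{\chi}=\pair{\mu}{\Lambda\chi}=\lim\pair{\nu_n}{\Lambda\chi}
=\lim\pair{\nu_{n+1}}{\chi}=\pair{\mu}{\chi},$$
that is, $f^*\mu=d_t\mu$.

\medskip
{\it Convergence.} Take $\nu=h\omega^k$ and $\nu'=\mu$ in (\ref{key}). Assertion
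(1) follows from (\ref{L2}) and from the inequality $\|h\|_{L^2}\geq1$.

\medskip
{\it Mixing.} Suppose that $f$ is a map. For generic $y$, the function
$g\circ f^n$ is equal to $g(y)$ on the fiber of $f^n$ over $y$. Hence
$\Lambda^n\big(\psi\,(g\circ f^n)\big)=g\,\Lambda^n\psi$. As $L^n\mu=\mu$, the case
$\psi=1$ shows that $f$ preserves $\mu$, and in general
$$\pair{\mu}{\psi\,(g\circ f^n)}-\pair{\mu}{\psi}\pair{\mu}{g}
=\int g\,\big(\Lambda^n\psi-\pair{\mu}{\psi}\big)\,d\mu .$$
Assertion (2) is now (\ref{key}) with $\nu=\nu'=\mu$.
\end{proof}

\appendix
\section{Appendix: pluripolar sets}

We prove here the standard facts used above. The gluing argument for (b) is
Demailly's; compare \cite[Lemma 2.1]{DP}.

\begin{proposition}\label{polar}
{\rm(a)} If $v_j\in\QQ_0(X)$, $a_j>0$ and $\sum a_j<\infty$, then $\sum a_jv_j$ is
q.p.s.h. Consequently, a countable union of pluripolar sets is pluripolar.

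{\rm(b)} Every proper analytic subset $Y$ of $X$ is pluripolar.
\end{proposition}

\begin{proof}
(a) The partial sums decrease, and their $\ddc$ is at least $-r(\sum a_j)\omega$.
Their integrals are at least $-\RR_1(\omega^k)\sum a_j$, which is finite by
(\ref{L2}). So the limit is q.p.s.h. For the second claim, note that each
pluripolar set lies in the set of poles of a function in $\QQ_0(X)$, and take
$a_j=2^{-j}$.

(b) Choose finitely many coordinate balls $B_j'\Subset B_j$ such that the $B_j'$
cover $X$, and such that the ideal sheaf of $Y$ is generated near $\overline B_j$ by
finitely many holomorphic functions $g_{j,m}$. Put $u_j:=\log\sum_m|g_{j,m}|^2$.
Near a point of $\overline B_i\cap\overline B_j$, each of the two families of
generators is a holomorphic combination of the other. By compactness, there is a
constant $M$ such that $u_j\leq u_i+M$ on $B_i\cap B_j$ for all $i,j$. Let $\chi_j$
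be a smooth function equal to $0$ on $B_j'$ and to $-M$ near $\partial B_j$. Define
$$u(x):=\max\{u_j(x)+\chi_j(x):\ x\in B_j\}.$$
A point of $\partial B_j$ lies in some $B_i'$. Near this point we have
$u_j+\chi_j\leq u_i+\chi_i$ on $B_j$, so the index $j$ can be left out of the
maximum. Thus $u$ is locally the maximum of finitely many q.p.s.h.\ functions. It
is therefore q.p.s.h., and it equals $-\infty$ on $Y$.
\end{proof}

\end{document}
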